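\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\N}{\mathbb N}
\newcommand{\eh}{\operatorname{e}}
\newcommand{\loewy}{\ell\ell}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Dao--Smirnov bound]
{A short proof of the Dao--Smirnov bound for integrally closed ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dao and Smirnov bounded the multiplicity of an integrally closed $\m$-primary
ideal in terms of its Loewy length and its number of generators. We prove their
theorem from first principles. In place of Lech's inequality we use one
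injection, given by division with remainder on exponents of monomials, and no
induction is needed. We also shorten their classification in dimension two and
remove from it the hypothesis that the ring is analytically unramified.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(R,\m)$ is a Noetherian local ring of dimension $d\geq1$. To an
$\m$-primary ideal $I$ we attach its multiplicity $\eh(I)$, its minimal number
of generators $\mu(I)$, and the least integer $\loewy(I)$ such that
$\m^{\loewy(I)}\subseteq I$. We write $\eh(R)=\eh(\m)$. Dao and Smirnov \cite{DS}
asked which rings satisfy
\begin{equation}\label{A}\tag{A}
\eh(I)\leq(d-1)!\,\loewy(I)\,(\mu(I)-d+1)
\end{equation}
for all integrally closed $I$. Their main theorem says that every ring does, up
to a factor of $\eh(R)$. The aim of this note is a direct proof of that theorem.

\begin{theorem}[{\cite[Theorem~1.1]{DS}}]\label{main}
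Let $I$ be an integrally closed $\m$-primary ideal.
\begin{enumerate}
\item If $d\geq2$ or $R$ is Cohen--Macaulay, then a general $x\in\m$ satisfies
\[
\eh(IR/(x))\leq(d-1)!\,\eh(R)\,(\mu(I)-d+1).
\]
\item In all cases, $\eh(I)\leq(d-1)!\,\eh(R)\,\loewy(I)\,(\mu(I)-d+1)$.
\end{enumerate}
Hence \eqref{A} holds when $R$ is regular.
\end{theorem}

The proviso in (1) is not stated in \cite{DS}, but without it the assertion is
false (Example~\ref{ex}).

The proof in \cite{DS} rests on four earlier results: Goto's theorem that
integrally closed ideals are $\m$-full \cite{Goto}, J.~Watanabe's formula for the
number of generators of an $\m$-full ideal \cite{Wat}, a comparison of
multiplicities from \cite{HIO}, and Lech's inequality \cite{Lech}. Most of the
work lies in the last. Its classical proof passes to the associated graded ring,
then to a Noether normalization, and then to monomial ideals (see
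\cite[Section~3]{HSV} for the first two steps). The simplest proof known to us,
due to Huneke, Ma, Quy and Smirnov \cite[Corollary~5.2]{HMQS}, is an induction on
both dimension and colength, which uses colon ideals and successive general
hyperplane sections.

We keep the plan of \cite{DS}, which is to work modulo a general element, but we
assume none of the four results. The main point is that an exponent $a=nq+r$ can
be standard for $J^n$ only if the quotient $q$ is standard for $J$ and the
remainder $r$ is standard for the zero ideal (Proposition~\ref{count}). This
bounds the colengths of all powers of $J$ at once. It works in the given ring,
with any generators of the maximal ideal, and needs no induction, no further
hyperplane sections, and no assumption on depth or residue field. The remaining
estimates come from comparing the kernel and the cokernel of multiplication by $x$.

The same comparison gives a short proof of the results of \cite{DS} in low
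dimensions. Recall that a Cohen--Macaulay ring has \emph{minimal multiplicity} if
$\mu(\m)=\eh(R)+d-1$, and that $\m$ is \emph{normal} if all its powers are
integrally closed.

\begin{theorem}[{cf.\ \cite[Theorem~1.2]{DS}}]\label{small}
Say that $R$ satisfies \eqref{A} if all its integrally closed $\m$-primary ideals do.
\begin{enumerate}
\item A one-dimensional Cohen--Macaulay ring satisfies \eqref{A} exactly when it
has minimal multiplicity.
\item A two-dimensional Cohen--Macaulay ring satisfies \eqref{A} exactly when it
has minimal multiplicity and $\m$ is normal. This includes rational surface
singularities.
\item If $d=3$ and $R/(x)$ is a rational double point for general $x\in\m$, then
$R$ satisfies \eqref{A}.
\end{enumerate}
\end{theorem}

In \cite{DS} the necessity in (2) is proved only for analytically unramified
rings, using theorems of Huneke and Itoh on normal Hilbert functions, and the
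sufficiency uses Rees's work on joint reductions. Neither is needed here. We claim
no simplification of (3), which is included for completeness.

Several ideas below come from earlier work. Counting monomials to bound a
multiplicity goes back to Lech, and standard monomials and their decomposition
into orthants are classical. Proposition~\ref{count} imitates the bound
$\ell(R/I^{[q]})\leq\ell(R/I)\,\ell(R/\m^{[q]})$ for Frobenius powers
(cf.\ \cite[Lemma~4.2]{WY}). The closest statement that we know is due to Dinh and
H\`a \cite{DH}, who prove $\ell(S/J^q)\leq q^{\dim S}\ell(S/J)$ by reduction
modulo $p$. There $J$ is a homogeneous ideal of finite colength in a polynomial
ring $S$ of characteristic zero, and $q$ is a power of a sufficiently large prime.
Lemma~\ref{general} is not new. Its first part is due to Goto and Watanabe, with a
graded version of our argument in \cite[Section~2]{CDR}, and its second part is
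the standard property of superficial elements.

Section~\ref{prelim} chooses the general element, and Section~\ref{counting}
carries out the count and proves Theorem~\ref{main}. Section~\ref{lowdim}, which
the proof of Theorem~\ref{main} does not use, proves Theorem~\ref{small}.

\section{Preliminaries}\label{prelim}

The extension $R\to R[t]_{\m R[t]}$ preserves dimension, depth and colengths, and
commutes with integral closure of ideals \cite[Section~8.4]{HS}. So, as in
\cite{DS}, we take the residue field to be infinite. A statement holds for
\emph{general} $x\in\m$ if it holds whenever the class of $x$ lies in some dense
open subset of $\m/\m^2$. The multiplicity of an Artinian ring is its length.

We use two elementary facts. First, the kernel and cokernel of an endomorphism of
a module of finite length have the same length. Thus, for $\m$-primary $K$,
\begin{equation}\label{ker}
\ell\bigl((K:x)/K\bigr)=\ell\bigl(R/(K,x)\bigr).
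\end{equation}
Second, for $\m$-primary $K$ and any ideal $J$,
\begin{equation}\label{det}
fK\subseteq JK\quad\Longrightarrow\quad f\in\overline J.
\end{equation}
Indeed, the determinant trick gives $g=f^k+a_1f^{k-1}+\dots+a_k$ with
$a_i\in J^i$ and $gK=0$. Since $d\geq1$ we have $K\neq0$, so $g\in\m$. Hence some
power of $g$ vanishes, and this is an equation of integral dependence for $f$.

\begin{lemma}\label{general}
Let $I$ be an integrally closed $\m$-primary ideal, let $x\in\m$ be general, and
put $A=R/(x)$.
\begin{enumerate}
\item $\m I:x=I$, and $\mu(I)=\ell(A/\m IA)$.
\item $\dim A=d-1$, and $\eh(A)=\eh(R)$ if $d\geq2$ or $R$ is Cohen--Macaulay.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be $I$ or $\m$, and view $M=\bigoplus_n\m^n/K\m^n$ as a finite graded
module over $R[\m t]$. For general $x$, the element $xt$ avoids the finitely many
associated primes of $M$ that do not contain $\m t$. Then $0:_Mxt$ is killed by a
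power of $\m t$, so it vanishes in all degrees from some $c$ on:
\begin{equation}\label{sup}
(K\m^{n+1}:x)\cap\m^n=K\m^n\qquad(n\geq c).
\end{equation}

(1) If $fx\in\m I$, then $f\m^c\subseteq I\m^c$ by \eqref{sup}, and so $f\in I$
by \eqref{det}. The formula for $\mu(I)$ is now \eqref{ker} for the ideal $\m I$.

(2) By \eqref{ker},
\[
\ell(A/\m^{n+1}A)=\ell(\m^n/\m^{n+1})+\ell\bigl((\m^{n+1}:x)/\m^n\bigr).
\]
For $n\geq c$, repeated use of \eqref{sup} gives $(\m^{n+1}:x)\cap\m^c=\m^n$, so
the last term is at most $\ell(R/\m^c)$. This gives $\dim A=d-1$, and also
$\eh(A)=\eh(R)$ when $d\geq2$. If $R$ is Cohen--Macaulay of dimension one, then
$x$ is a nonzerodivisor and $\m^{n+1}\subseteq x\m^c$ for large $n$. Then
$\m^{n+1}:x\subseteq\m^c$, the last term is zero, and $\ell(A)=\eh(R)$.
\end{proof}

\section{Standard monomials and the general inequality}\label{counting}

We write $f(n)\sim g(n)$ if $f(n)/g(n)\to1$ as $n\to\infty$.

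\begin{proposition}\label{count}
Let $(A,\n)$ be a Noetherian local ring of dimension $D$. There is a function
$b(n)\sim\eh(A)\,n^D$ such that, for every $\n$-primary ideal $J$ and every $n\geq1$,
\[
\ell(A/J^n)\leq b(n)\,\ell(A/J).
\]
\end{proposition}

\begin{proof}
Write $\n=(z_1,\dots,z_s)$. Order $\N^s$ by degree, breaking ties
lexicographically, and put $F_a=(z^{a'}\mid a'>a)$. The set of \emph{standard
exponents} of an ideal $J$ is
\[
\Sigma(J)=\{a\in\N^s\mid z^a\notin J+F_a\}.
\]
Since $\n z^a\subseteq F_a$, the module $(J+(z^a)+F_a)/(J+F_a)$ has length one if
$a\in\Sigma(J)$, and is zero otherwise. For $|a|<n$, these modules are the factors
of a chain from $A$ down to $J+\n^n$. Hence
\begin{equation}\label{std}
\ell\bigl(A/(J+\n^n)\bigr)=\#\{a\in\Sigma(J)\mid |a|<n\}.
\end{equation}
In particular $\#\Sigma(J)=\ell(A/J)$ when $J$ is $\n$-primary.

Now divide an exponent by $n$, writing $a=nq+r$ with $r\in[0,n)^s$. The order is
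compatible with addition, which has two consequences.
\begin{itemize}
\item If $q\notin\Sigma(J)$, choose $f\in J$ with $f\equiv z^q$ modulo $F_q$.
Then $z^rf^n\equiv z^a$ modulo $F_a$, so $a\notin\Sigma(J^n)$.
\item If $r\notin\Sigma(0)$, then $z^a\in z^{nq}F_r\subseteq F_a$, so again
$a\notin\Sigma(J^n)$.
\end{itemize}
Therefore $a\mapsto(q,r)$ is an injection
\[
\Sigma(J^n)\hookrightarrow\Sigma(J)\times\bigl(\Sigma(0)\cap[0,n)^s\bigr),
\]
and the inequality holds with $b(n)=\#\bigl(\Sigma(0)\cap[0,n)^s\bigr)$.

It remains to estimate $b(n)$. The complement of $\Sigma(0)$ is stable under
adding elements of $\N^s$, and by Dickson's lemma it has finitely many
componentwise minimal elements. If $N$ bounds their coordinates, then membership
in $\Sigma(0)$ depends only on the numbers $\min(a_i,N)$. So $\Sigma(0)$ is a
finite disjoint union of translated coordinate orthants. An orthant of dimension
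$j$ has $\sim n^j/j!$ points of degree less than $n$, and $\sim n^j$ points in
$[0,n)^s$. By \eqref{std}, the first counts add up to
$\ell(A/\n^n)\sim\eh(A)n^D/D!$. Hence the second counts add up to
$b(n)\sim\eh(A)n^D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $k=\loewy(I)$. If $d=1$, then (2) follows from
$\eh(I)\leq\eh(\m^k)=k\eh(R)$. So we may assume that $d\geq2$ or $R$ is
Cohen--Macaulay. Take $x$ and $A=R/(x)$ as in Lemma~\ref{general}, so that
$\dim A=d-1$ and $\eh(A)=\eh(R)$. That lemma and Krull's height theorem give
\begin{equation}\label{mu}
\mu(I)=\ell(A/IA)+\mu(IA)\geq\ell(A/IA)+d-1.
\end{equation}
By Proposition~\ref{count}, we get $\ell(A/I^nA)\leq b(n)\,(\mu(I)-d+1)$ with
$b(n)\sim\eh(R)n^{d-1}$. Multiplying by $(d-1)!/n^{d-1}$ and letting $n\to\infty$
proves (1).

Since $x^k\in I$, the module $I^{n-1}/I^n$ lies in the kernel of $x^k$ on
$R/I^n$. This kernel is at most $k$ times as long as the kernel of $x$. By
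\eqref{ker}, therefore, $\ell(I^{n-1}/I^n)\leq k\,\ell(A/I^nA)$. The same limit gives
\begin{equation}\label{loewy}
\eh(I)\leq\loewy(I)\,\eh(IA),
\end{equation}
and (2) follows from (1).
\end{proof}

\begin{remark}
Integral closedness was used only to obtain $\m I:x=I$ for general $x$. So the
proof also covers $\m$-full ideals, as in \cite[Section~3]{DS}. If $R$ is regular,
we may take $s=d-1$, and the proof gives a bound in every degree $n\geq1$:
\[
\ell(I^{n-1}/I^n)\leq n^{d-1}\,\loewy(I)\,(\mu(I)-d+1).
\]
\end{remark}

\begin{example}\label{ex}
Let $R=\mathbb C[[u,v]]/(u^2v,uv^2,v^3)$ and $I=\m$. Then $d=1$, $\eh(R)=1$ and
$\mu(I)=2$, while $R/(x)\cong\mathbb C[[v]]/(v^3)$ for general $x$. The inequality
in Theorem~\ref{main}(1) would say that $3\leq2$. One may instead read its left
side as a mixed multiplicity, which equals $\eh(R)$ when $d=1$. With that reading
the inequality is trivially true for all rings of dimension one.
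\end{example}

\section{Small dimensions}\label{lowdim}

Let $B$ be a one-dimensional Cohen--Macaulay local ring with infinite residue
field, let $y$ be a general element of its maximal ideal, and let $J$ be a proper
ideal of finite colength. Computing $\ell(B/yJ)$ in two ways and using
Lemma~\ref{general}(2), we obtain the familiar bound
\begin{equation}\label{cm}
\mu(J)\leq\ell(J/yJ)=\ell(B/yB)=\eh(B).
\end{equation}

For rational singularities we use two results. In a two-dimensional rational
singularity, products of integrally closed ideals are integrally closed
\cite[Theorem~7.1]{Lip}. Moreover, $J^2=QJ$ whenever $J$ is an integrally closed
ideal of finite colength and $Q$ is a minimal reduction of $J$
\cite[Corollary~5.4]{LT}. In particular such a ring has normal maximal ideal and
minimal multiplicity.

\subsection{Dimension one}

\begin{proof}[Proof of Theorem~\ref{small}(1)]
For $I=\m$, inequality \eqref{A} says that $\eh(R)\leq\mu(\m)$, and \eqref{cm}
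forces equality. Conversely, if $\eh(R)=\mu(\m)$, then Lemma~\ref{general} gives
\[
\mu(I)=\ell\bigl(R/(\m I,x)\bigr)\geq\ell\bigl(R/(\m^2,x)\bigr)=\mu(\m)=\eh(R).
\]
Hence $\eh(I)\leq\loewy(I)\eh(R)\leq\loewy(I)\mu(I)$.
\end{proof}

\subsection{Dimension two}

Here $R$ is Cohen--Macaulay of dimension two and $e=\eh(R)$. For general $x$, the
ring $A=R/(x)$ is Cohen--Macaulay of dimension one and multiplicity $e$. The next
two propositions, together with \eqref{loewy}, prove Theorem~\ref{small}(2).

\begin{proposition}
If \eqref{A} holds for $\overline{\m^n}$ for all $n\geq1$, then $R$ has minimal
multiplicity and $\m$ is normal.
\end{proposition}

\begin{proof}
Let $I=\overline{\m^n}$. Since $\eh(I)=n^2e$ and $\loewy(I)\leq n$, inequality
\eqref{A} gives $\mu(I)\geq ne+1$. On the other hand, by \eqref{mu} and \eqref{cm},
\[
\mu(I)\leq\ell(A/IA)+e\leq\ell(A/\m^nA)+e=1+\sum_{j=1}^{n-1}\mu(\m^jA)+e\leq ne+1.
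\]
So equality holds throughout. For $n=1$ this is minimal multiplicity. For
$n\geq2$ it gives $IA=\m^nA$, that is, $I=\m^n+x(I:x)$.

Let $f\in I:x$. Then $f\m\subseteq\m I:x=I$. Choose $j$ with $I^{j+1}=\m^nI^j$.
We get $f\cdot\m I^j\subseteq\m^{n-1}\cdot\m I^j$, so $f\in\overline{\m^{n-1}}$ by
\eqref{det}. Thus $\overline{\m^n}\subseteq\m^n+x\,\overline{\m^{n-1}}$, and $\m$
is normal by induction on $n$.
\end{proof}

The following bound is contained in \cite[Section~4]{DS}, which extends
\cite[Theorem~6.1]{OWY}.

\begin{proposition}
Suppose that $R$ has minimal multiplicity and $\m$ is normal. If $I$ is integrally
closed and $\m$-primary, then $\eh(IA)\leq\mu(I)-1$ for general $x$.
\end{proposition}

\begin{proof}
Put $u=t^{-1}$ and $S=R[\m t,u]$. Normality of $\m$ means that $S$ is integrally
closed in $S[u^{-1}]$. For each minimal prime $P$ of $uS$, the one-dimensional
local ring $S_P$ is then integrally closed in its total ring of fractions
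$S_P[u^{-1}]$, so it is a discrete valuation ring. As the residue field of $R$ is
infinite, one element $a\in I$ generates $IS_P$ for all these finitely many $P$.
Hence
\[
M=IS/(aS+uIS)=\bigoplus_{n\geq0}I\m^n/(a\m^n+I\m^{n+1})
\]
vanishes at every minimal prime of $S/uS=\operatorname{gr}_\m R$, and so
$\dim M\leq1$. For general $x$, the module $M/xtM$ therefore vanishes in large
degrees. Writing $\n=\m A$, we get $I\n^{n+1}=a\n^{n+1}$ for large $n$ by
Nakayama's lemma.

Minimal multiplicity gives $\mu(\n)=e$, so $\n^2=y\n$ for general $y\in\n$ by
\eqref{cm}. Then $\n^{n+1}=y^n\n$, and cancelling $y^n$ leaves $I\n=a\n$. In
particular $a$ is a nonzerodivisor on $A$, and Lemma~\ref{general}(1) yields
\[
\mu(I)=\ell(A/a\n)=\ell(A/aA)+1=\eh(aA)+1\geq\eh(IA)+1.\qedhere
\]
\end{proof}

\subsection{Dimension three}

As in \cite{DS}, the point is the bound $\eh(J)\leq2\ell(A/J)$ for rational double
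points \cite[Proposition~7.5]{GIW}, which we reprove in passing.

\begin{proof}[Proof of Theorem~\ref{small}(3)]
For general $x$, the ring $A=R/(x)$ is a Gorenstein rational surface singularity.
Let $Q$ be a minimal reduction of $J=\overline{IA}$. From $J^2=QJ$ we get
$J\subseteq Q:J$, so duality over $A/Q$ gives
$\ell(J/Q)\leq\ell((Q:J)/Q)=\ell(A/J)$. Using \eqref{mu},
\[
\eh(IA)=\ell(A/Q)\leq2\ell(A/J)\leq2\ell(A/IA)\leq2(\mu(I)-2).
\]
Now \eqref{A} follows from \eqref{loewy}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CDR} A.~Conca, E.~De Negri and M.~E.~Rossi,
\emph{Integrally closed and componentwise linear ideals}, arXiv:0801.3373.

\bibitem{DS} H.~Dao and I.~Smirnov,
\emph{The multiplicity and the number of generators of integrally closed ideals},
J. Singul. 19 (2019), 61--75. Numbering follows arXiv:1703.09427.

\bibitem{DH} T.~H.~Dinh and T.~H.~H\`a,
\emph{Frobenius dilation of Hilbert functions, Demailly's conjecture, and
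varieties of powers}, arXiv:2609.06767.

\bibitem{Goto} S.~Goto,
\emph{Integral closedness of complete-intersection ideals},
J. Algebra 108 (1987), 151--160.

\bibitem{GIW} S.~Goto, S.-I.~Iai and K.-i.~Watanabe,
\emph{Good ideals in Gorenstein local rings},
Trans. Amer. Math. Soc. 353 (2001), 2309--2346.

\bibitem{HIO} M.~Herrmann, S.~Ikeda and U.~Orbanz,
\emph{Equimultiplicity and blowing up}, Springer, Berlin, 1988.

\bibitem{HMQS} C.~Huneke, L.~Ma, P.~H.~Quy and I.~Smirnov,
\emph{Asymptotic Lech's inequality}, arXiv:1907.08344.

\bibitem{HSV} C.~Huneke, I.~Smirnov and J.~Validashti,
\emph{A generalization of an inequality of Lech relating multiplicity and
colength}, arXiv:1711.06951.

\bibitem{HS} C.~Huneke and I.~Swanson,
\emph{Integral closure of ideals, rings, and modules},
London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

\bibitem{Lech} C.~Lech,
\emph{Note on multiplicities of ideals}, Ark. Mat. 4 (1960), 63--86.

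\bibitem{Lip} J.~Lipman,
\emph{Rational singularities, with applications to algebraic surfaces and unique
factorization}, Publ. Math. IH\'ES 36 (1969), 195--279.

\bibitem{LT} J.~Lipman and B.~Teissier,
\emph{Pseudo-rational local rings and a theorem of Brian\c con--Skoda about
integral closures of ideals}, Michigan Math. J. 28 (1981), 97--116.

\bibitem{OWY} T.~Okuma, K.-i.~Watanabe and K.-i.~Yoshida,
\emph{Good ideals and $p_g$-ideals in two-dimensional normal singularities},
Manuscripta Math. 150 (2016), 499--520.

\bibitem{Wat} J.~Watanabe,
\emph{$\m$-full ideals}, Nagoya Math. J. 106 (1987), 101--111.

\bibitem{WY} K.-i.~Watanabe and K.-i.~Yoshida,
\emph{Hilbert--Kunz multiplicity and an inequality between multiplicity and
colength}, J. Algebra 230 (2000), 295--317.

\end{thebibliography}

\end{document}
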